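\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\econ}{\textbf{Economic statement.}\ }
\newcommand{\formal}{\par\smallskip\textbf{Formal statement.}\ }

\title{\textbf{When Meetings Are Enough: Decentralized Formation of Coherent Agreements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Three-party checks keep bilateral agreements consistent, but the members of a check may capture a vanishing share of its value. We show that self-interested countries can build a coherent system nevertheless. Let each pair of treaty partners repeatedly invite one of many possible third parties at random, and let the three sign only if they jointly gain. Suppose that few checks are inherited and that the cost of a check is below a constant independent of the size of the economy. Then, with high probability, the outcome reproduces the coherence gap of the pattern of meetings, up to a constant factor and a vanishing error. If that pattern is coherent, the outcome has a linear number of checks and contains a high-dimensional expander. Among symmetric countries it approaches the first best as the cost falls. The proof rests on a new spectral sampling theorem that loses no logarithmic factor. We also show that the price of anarchy is bounded, at every cost and from every history, whenever coherence is affordable, and that an overbuilt history can lock in a vanishing gap that no welfare-improving package removes.

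\medskip
\noindent\textbf{Keywords:} network formation; multilateral agreements; higher-order networks; price of anarchy; spectral gap; sparsification.\\
\textbf{JEL codes:} D85, C73, D62, F15.
\end{abstract}

\section{Introduction}

Two countries with a treaty ask a third to join them in reconciling their rules. The three compare their own benefit with the cost and sign or walk away. Other pairs do the same. Nobody designs the resulting system, and nobody is paid for the good it does to others. Will the agreements end up fitting together?

\citet{uchiyama} makes this question precise. He measures a system of three-party checks by its \emph{coherence gap}, the strength with which it corrects its least visible inconsistency. He shows that among $n$ symmetric countries, the members of a check that repairs a global weakness receive about $3/n$ of its value. From this \emph{formation wedge} he concludes that decentralized agreement-making fails to deliver coherence, and he studies packages ratified by many countries at once. The wedge, however, describes incentives in a system that already has a global weakness. It does not tell us whether decentralized formation leads to such a system. This paper follows the formation process from its start, with the same payoffs, and finds broad conditions under which it leads to coherence.

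\textbf{Reaching coherence.} Three countries always sign when their links carry few checks, whatever the rest of the system looks like (Proposition~\ref{prop:local}). Our main result is that this local motive, together with random meetings, produces global coherence. If checks are cheap enough and few are inherited, the outcome disciplines every direction of inconsistency at least in proportion to how often meetings bear on it (Theorem~\ref{thm:main}). The threshold on the cost depends neither on the size of the economy nor on the strength of the weakest direction. In the symmetric economy where the wedge can be $3/n$, social cost approaches the first best as checks become cheap, and the gap is in the limit at least a third of the largest that so many checks allow (Corollary~\ref{cor:symm}).

\textbf{The welfare loss.} A second result needs neither randomness nor a low cost. If some architecture attains coherence with a linear number of checks, every stable architecture is within a constant factor of the optimum. Among many symmetric countries the factor is at most three, and it tends to one as the cost falls (Theorem~\ref{thm:poa}).

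\textbf{Lock-in.} The limit on inherited checks is sharp up to a constant factor. Beyond it, there are histories from which the gap stays of order $1/n$ under every change that raises welfare, including every package that countries could finance (Theorem~\ref{thm:lock}). There the obstacle is history, and removing the wedge would not help.

\textbf{Why existing tools are not enough.} Myopic formation through random meetings goes back to \citet{watts} and \citet{jacksonwatts}, who study graphs. Independently placed triples need logarithmically many checks per link to produce a gap \citep{lm,gw}. Random designs need only a bounded number \citep{lubmesh,llr}, but they are coordinated constructions on complete or complete multipartite networks. On general networks, standard spectral sparsification by sampling loses a logarithm \citep{st,ss}, and the method of \citet{bss} removes it by selecting and reweighting centrally. The logarithm matters here, because countries facing a fixed cost stop at a bounded average number of checks per link. Concentration results at bounded degree \citep{fo,llv,bst} have additive errors, which swamp the weak directions.

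\textbf{What is new.} The payoffs, the stability concept and formula \eqref{eq:gain} are from \citet{uchiyama}, and our results are consistent with his theorems. The four theorems below are, to our knowledge, new. The main tool is Theorem~\ref{thm:sample}: a bounded number of random triples per link bounds the spectrum from below multiplicatively, even after adversarial refusals at atypical links. The sampling scheme is the $k$-out model of \citet{ff}, used for complexes by \citet{lp}. Our proof borrows the second sample of \citet{vc} and the use of connected sets and level sets from \citet{bl}, and it applies an inequality of \citet{pmt}. The averaging argument for Theorem~\ref{thm:poa} resembles the analysis of local search in experimental design \citep{mstx}.

\section{Framework: checks, exposure and meetings}\label{sec:frame}

There are $n$ countries and a connected set $E$ of $m$ links, each with a fixed orientation. \emph{Inconsistencies} form the cycle space $C\subseteq\R^E$, of dimension $r=m-n+1$. A \emph{triple} $\tau$ consists of three mutually linked countries. We write $i\in\tau$ for its members and $e\in\tau$ for its links. Its boundary $b_\tau\in C$ has entries $\pm1$ on these links and $0$ elsewhere. An \emph{architecture} is a set $T$ of checked triples, and $d_e(T)$ is the number that contain $e$. Put
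\[
Q_T=\sum_{\tau\in T}b_\tau b_\tau^\top,\qquad H_T=Q_T|_C,\qquad \Gamma(T)=\lambda_{\min}(H_T).
\]
The number $\Gamma(T)$ is the \textbf{coherence gap}. A family of architectures is \emph{coherent} if the gap is bounded away from zero, and a \emph{high-dimensional expander} if in addition the $d_e(T)$ are bounded.

\textbf{Payoffs.} Let $\Sigma=H_T^{-1}$, extended by zero on $C^\perp$. Country $i$ loses its \emph{exposure} $L_i(T)=\sum_{e\ni i}\Sigma_{ee}$, the stationary variance of inconsistency on its links. A check costs $c>0$, shared among its members. For a \emph{candidate} $\tau\notin T$, let $u=\Sigma b_\tau$ and $q=b_\tau^\top u$. Adding $\tau$ lowers $\Sigma$ by $uu^\top/(1+q)$, so it harms nobody, and the members' joint gain is
\begin{equation}\label{eq:gain}
g(\tau,T)=\frac1{1+q}\sum_{i\in\tau}\sum_{e\ni i}u_e^2\ \ge\ \frac{2}{1+q}\sum_{e\in\tau}u_e^2\ \ge\ \frac{2q^2}{3(1+q)}.
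\end{equation}
If $\Gamma(T)=0$, we define $g$ and $q$ in $[0,\infty]$ by using $H_T+\rho I$ and letting $\rho\downarrow0$.\footnote{A check that detects a previously invisible inconsistency then has infinite value, as in Remark~1 of \citet{uchiyama}.} The candidate is \emph{profitable} if $g(\tau,T)\ge c$. Given inherited checks $T_0$, possibly none, an architecture $T\supseteq T_0$ is \emph{stable} if no candidate is profitable and $g(\tau,T\setminus\{\tau\})\ge c$ for all $\tau\in T\setminus T_0$.

\textbf{Welfare.} Social cost is $W(T)=2\tr H_T^{-1}+c|T|$, total exposure plus the cost of all checks, inherited ones included. It is infinite if $\Gamma(T)=0$. The first best is $W^*=\min_{T\supseteq T_0}W(T)$. Since $\tr H_T=3|T|$,
\begin{equation}\label{eq:best}
\Gamma(T)\le\frac{3|T|}{r},\qquad W(T)\ge\frac{2r^2}{3|T|}+c|T|\ge r\sqrt{8c/3}.
\end{equation}
It is convenient to describe the cost by the number $K>0$ that solves
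\[
c=\frac{6}{K(K+3)}.
\]
Cheap checks correspond to large $K$.

\textbf{Meetings.} Each link $e$ has a probability distribution $\pi_e$ on the triples containing it. In every round, each link issues one \emph{invitation}, drawn from $\pi_e$ independently of all other draws. The invitations of a round are considered one at a time, in any order, which may depend on all the draws. An invited triple is signed if it is a profitable candidate at that moment. Its cost is then sunk and it stays in force. Let $T_t$ be the architecture after $t$ rounds and $T_\infty$ the final one.

A triple receives $w_\tau=\sum_{e\in\tau}\pi_e(\tau)$ invitations per round on average. Define
\[
\bar Q=\sum_\tau w_\tau b_\tau b_\tau^\top,\qquad \bar d_e=\sum_{\tau\ni e}w_\tau\ge1,\qquad \bar\Gamma=\lambda_{\min}(\bar Q|_C).
\]
We call $\bar\Gamma$ the \textbf{meeting gap}. The pattern of meetings is \emph{$(\eps,\Lambda)$-dispersed} if
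\[
w_\tau\le m^{-\eps}\ \text{ for all }\tau,\qquad \bar d_e\le\Lambda\ \text{ for all }e.
\]
Thus each pair has many possible third parties, and no link is swamped with invitations. The $\bar d_e$ average $3$, so $\Lambda\ge3$. \emph{With high probability} means with probability tending to one as $m\to\infty$, uniformly over networks, patterns and inherited checks with the given parameters.

\section{Who builds coherence?}\label{sec:main}

\subsection{A local reason to sign}

\begin{proposition}[Local incentives]\label{prop:local}
\econ Three countries sign when their links carry few checks, however small their share of the total benefit.
\formal Every candidate has $q\ge\sum_{e\in\tau}1/d_e(T)$, and it is profitable if $q\ge3/K$. In particular, it is profitable if each of its links lies in at most $K$ checks, or if one of them lies in at most $K/3$.
\end{proposition}

This guarantees a quantity of checks, but says nothing about their arrangement. The next theorem shows that chance supplies the arrangement.

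\subsection{From random meetings to coherence}

\begin{theorem}[Decentralized coherence]\label{thm:main}
\econ If checks are cheap enough and few are inherited, self-interested countries reproduce the gap of their pattern of meetings within a bounded number of rounds. If that pattern is coherent, they build a high-dimensional expander, sign a number of checks proportional to the number of links, and come within a constant factor of the first best.
\formal For all $\eps,\eta\in(0,\frac12)$ and $\Lambda\ge3$ there is $k_0$ with the following property. Fix $c$ and $d_0$ such that
\[
k=\Big\lfloor\frac{K-3d_0}{\Lambda+\eta}\Big\rfloor\ge k_0 .
\]
Let meetings be $(\eps,\Lambda)$-dispersed and let $d_e(T_0)\le d_0$ for all $e$. Then with high probability the following hold for every order of the invitations within rounds.
\begin{enumerate}[nosep]
\item[(a)] $T_k$ contains an architecture $F$ with at most $(\Lambda+2)k$ checks on each link and $Q_F\succeq(1-\eta)\frac k\Lambda\bar Q-m^{-\eps/4}I$. In particular,
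\[
\Gamma(T_\infty)\ \ge\ \Gamma(T_k)\ \ge\ (1-\eta)\frac{k}{\Lambda}\,\bar\Gamma-m^{-\eps/4}.
\]
\item[(b)] If $d_0\le K/12$ and $\bar\Gamma\ge m^{-\eps/5}$, then $|T_\infty|\le7\Lambda^2Km$ and $W(T_\infty)\le13\Lambda^2W^*$.
\end{enumerate}
Conversely, if $T_0=\emptyset$, then $\E\,\Gamma(T_t)\le t\,\bar\Gamma$ for every $t$ and every cost.
\end{theorem}

Starting from no checks, the gap after $k$ rounds is therefore of order $k\bar\Gamma$. With cheap checks and dispersed meetings, a growing economy becomes coherent in a bounded number of rounds if and only if its meeting gap is bounded away from zero.

Many networks satisfy this condition. Suppose that every link lies in between $h$ and $\theta h$ triples, with $h\ge3m^\eps$, and that third parties are drawn uniformly. Meetings are then $(\eps,1+2\theta)$-dispersed. If the partners of each country induce a connected graph with normalized Laplacian gap at least $\lambda>1/2$, Garland's inequality \citep[Proposition~2]{uchiyama} says that all triples together have gap at least $h(2\lambda-1)$. Hence $\bar\Gamma\ge3(2\lambda-1)/\theta$.

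\subsection{The symmetric benchmark}

Let every pair be linked and let third parties be uniform. The sum of $b_\tau b_\tau^\top$ over all triples is $nI$ on $C$, so $\Lambda=3$ and $\bar\Gamma=3n/(n-2)$.

\begin{corollary}[Symmetric economies]\label{cor:symm}
\econ Among symmetric countries with cheap checks, decentralized formation is almost efficient. No planner with the same number of checks could raise the gap by much more than a factor of three.
\formal For all $\delta>0$ and $d_0$ there is $c_0>0$ such that, for each fixed $c\le c_0$ and each $T_0$ with at most $d_0$ checks per link, with high probability
\[
W(T_\infty)\le(1+\delta)W^*,\qquad |T_\infty|\le(1+\delta)\frac{Kr}3,\qquad \Gamma(T_\infty)\ge(1-\delta)\frac K3 .
\]
\end{corollary}

The inherited checks may have an arbitrarily weak global direction, and hence a wedge of $3/n$. Countries repair it as a by-product of protecting their own links.

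\subsection{Why random meetings suffice}

Let $N_e$ be the number of invitations in the first $k$ rounds that contain $e$, so that $N_e\ge k$ and $\E N_e=k\bar d_e$. Given a tolerance $\xi>0$, call $e$ \emph{atypical} if $|N_e-k\bar d_e|>\xi k$. Call a set $F$ of invited triples \emph{admissible} if it contains every invited triple with no atypical link, and $d_e(F)\ge(1-2\xi)k$ for all $e$.

\begin{theorem}[Sampling without a logarithm]\label{thm:sample}
\econ A bounded number of invitations per link represents every direction of inconsistency, including very weak ones. Decisions at atypical links do not matter, provided that no link is left with too few checks.
\formal For each $\Lambda\ge3$ there is $\beta\ge1$ with the following property. Let $\eps\in(0,\frac12)$ and $\xi\in(0,1/\beta)$, let meetings be $(\eps,\Lambda)$-dispersed, and fix $k\ge k_0(\eps,\xi,\Lambda)$. With high probability:
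\begin{enumerate}[nosep]
\item[(a)] Every admissible $F$ satisfies $Q_F\succeq(1-\beta\xi)\frac k\Lambda\bar Q-m^{-\eps/4}I$.
\item[(b)] There is a set $B$ of at most $\xi m$ links such that $z^\top Q_Fz\ge k\,z^\top\bar Qz-\beta\xi k\|z\|^2$ for every admissible $F$ and every $z$ that vanishes on $B$.
\item[(c)] Each link invites at least $(1-\xi)k$ distinct triples. Every admissible $F$ with $\min_ed_e(F)\ge(1-\xi)k$ has an admissible subset with at most $(\Lambda+2)k$ checks on each link.
\end{enumerate}
\end{theorem}

Because $k$ is fixed, some links are atypical, and the sample need not be close to its mean in norm. The proof shows that atypical links are too thinly connected to support a weak direction. This gives (a) up to a small additive error. To make the error multiplicative, we use the fact that under dispersed meetings the weak directions of $\bar Q$ are spread over many links, so the sample measures them very accurately. It remains to exclude cancellation between a weak and a strong direction. The diffuseness that makes a weak direction unattractive to repair thus also makes it easy to hit by chance.

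\section{How much does decentralization lose?}\label{sec:poa}

We now drop the meeting process and allow any network, cost and history.

\begin{theorem}[The price of anarchy]\label{thm:poa}
\econ If coherence can be achieved with a linear number of checks, the social cost of every stable architecture is within a constant factor of the first best, whatever the size of the economy.
\formal Let $T$ be stable.
\begin{enumerate}[nosep]
\item[(a)] If some architecture with at most $\mu r$ checks has gap at least $\gamma>0$, then
\[
\frac{W(T)}{W^*}\le2+\frac{4(1+3\mu/K)}{c\gamma}.
\]
\item[(b)] If every pair is linked, $n\ge6$ and $T_0=\emptyset$, then
\[
\frac{W(T)}{W^*}\le\min\{3,\ 1+2\sqrt c\,\}+\frac{3}{n\sqrt c}.
\]
\end{enumerate}
\end{theorem}

The coherent architecture in (a) need not be built. Each of its unsigned checks has $q<3/K$, and together these bounds limit total exposure. The theorem applies to all stable architectures and does not assert that one exists.

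\section{Lock-in}\label{sec:lock}

In the symmetric economy, Theorem~\ref{thm:main} repairs every history with up to $K/3$ checks per link, less a constant. The order of this bound cannot be improved.

\begin{theorem}[Lock-in]\label{thm:lock}
\econ If enough checks have been inherited in the wrong places, neither self-interest, nor a package, nor a welfare-maximizing planner makes the economy coherent.
\formal There is an absolute constant $a_0$ with the following property. Fix $c>0$, let every pair be linked, and let $n$ be a sufficiently large multiple of three. There is $T_0$ with $\Gamma(T_0)>0$ and at most $120K+a_0$ checks per link such that every $T\supseteq T_0$ with $W(T)\le W(T_0)$ has
\[
\Gamma(T)\le\frac{27+8/c}{n}.
\]
\end{theorem}

The example has three blocs, and almost no inherited check spans all three. A circulation from bloc to bloc is then nearly invisible. It makes worst-case persistence large, but it contributes too little to total exposure to pay for a repair. Since a package can be financed only if it does not raise $W$, the bound covers every sequence of packages. An authority that values the gap itself has a simple remedy at any cost and from any history. By Theorem~\ref{thm:sample}, it suffices to pay for a bounded number of uniformly random checks per link.

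\section{Conclusion}

A small private share of a check's value does not by itself prevent coherence. Countries have a local reason to sign their first checks, and when they meet a wide range of third parties those checks discipline global inconsistencies as well. Under our conditions the gap is governed by who meets whom. It can fail to emerge when meetings miss a direction, or when inherited checks have already exhausted the local reason to sign.

Several questions remain. Theorem~\ref{thm:main} requires a cost below a constant that we have not computed, and we do not know whether the symmetric economy becomes coherent at every fixed cost. The theorem assumes myopic countries and permanent checks. It is asymptotic and needs many potential third parties, so it does not cover networks in which each country has a bounded number of partners.

\appendix
\section{Definitions and proofs}

\textbf{Notation.} For a symmetric matrix $X$, write $X(y,z)=y^\top Xz$ and $X(z)=X(z,z)$. Constants in $O(\cdot)$ depend only on $\Lambda$. We take $\xi$ small given $\Lambda$, then $k$ large given $\eps,\xi,\Lambda$, and then $m$ large. The symbol $o(\cdot)$ refers to this last limit. We often use that two links lie in at most one triple and that $(b_\tau^\top z)^2\le3\sum_{e\in\tau}z_e^2$.

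Number the invitations of the first $k$ rounds in a fixed way as $\tau_1,\dots,\tau_{km}$, with boundaries $b_j$. Call $\tau_j$ a \emph{repeat} if it equals $\tau_l$ for some $l<j$. Separate diagonal and off-diagonal parts as
\[
M=\sum_jb_jb_j^\top=\diag(N)+A,\quad \bar Q=\diag(\bar d)+\bar A,\quad Q_F=\diag(d(F))+A_F .
\]
Then $\E M=k\bar Q$. Let $N'$ and $A'$ come from an independent \emph{second sample} of $k$ rounds. Two links are \emph{adjacent} if an invitation in either sample contains both. Connectedness of a set of links refers to this adjacency.

\subsection*{Three lemmas}

\begin{lemma}\label{lem:conn}
Fix $\alpha\in(0,1)$ and let $k$ be large given $\alpha,\eps,\Lambda$. With probability $1-o(m^{-8})$, every link lies in at most $\alpha k$ repeats, and every connected set $S$ of $s$ links satisfies the following.
\begin{enumerate}[nosep]
\item[(i)] If $s<\log m$, at most $\alpha ks$ invitations of the two samples have two or more links in $S$.
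\item[(ii)] If $s\ge\log m$, then $\sum_{e\in S}|N_e-k\bar d_e|\le\alpha ks$, and $|(A-k\bar A)(x,y)|\le\alpha ks$ for all $x,y\in\{0,\pm1\}^E$ supported in $S$. The same holds for $N'$ and $A'$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} A \emph{witness} of size $u$ consists of a root link and prescribed values for $u$ distinct invitations of the two samples, such that the prescribed triples connect all their links to the root. It \emph{occurs} if the invitations take these values. Explore a witness breadth first, and record for each of its at most $2u+1$ links how many unexplored invitations of the witness contain that link. There are at most $\binom{3u}{u}\le8^u$ records. Given the root and the record, each successive invitation must contain a link determined by the earlier ones. Summing its probability over all choices gives a factor of at most $2\Lambda k$. So the probabilities of all witnesses of size $u$ sum to at most $m(16\Lambda k)^u$.

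A connected set of size $s$ has a spanning tree, so it lies among the links of an occurring witness of size at most $s-1$. The sum of the witness probabilities over all pairs of such a witness and a subset $S$ of its links is at most
\begin{equation}\label{eq:wit}
\sum_{u<s}m(16\Lambda k)^u\,2^{2u+1}\le m(64\Lambda k)^s .
\end{equation}
Fix a pair and condition on the witness occurring. The other invitations remain independent, with their original distributions.

If $s<\log m$, the expected number of them with two or more links in $S$ is at most $ks^2m^{-\eps}\le m^{-\eps/2}$. There are therefore $\lceil24/\eps\rceil s$ or more with probability at most $m^{-12s}$. By \eqref{eq:wit}, (i) fails with probability $o(m^{-8})$ once $\alpha k\ge\lceil24/\eps\rceil+1$.

Statement (ii) bounds the deviations from their means of at most $4\cdot9^s$ sums of the form $\sum_j\phi(\tau_j)$ over one sample. Here $\phi(\tau)$ is either $\sum_{e\in\tau}x_e$ or the contribution of $\tau$ to $A(x,y)$. In both cases $|\phi|\le6$, and $\phi$ vanishes on triples that miss $S$, so the variances add up to at most $36\Lambda ks$. The witness contributes at most $12s\le\alpha ks/2$ to the deviation. By Bernstein's inequality, the other terms contribute more than $\alpha ks/2$ with probability at most $2\exp(-\alpha^2ks/(300\Lambda))$. For large $k$, the product of this bound, $4\cdot9^s$ and \eqref{eq:wit} is at most $me^{-10s}$. The sum over $s\ge\log m$ is $o(m^{-8})$.

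Finally, let $a=\lceil10/\eps\rceil\le\alpha k$. If $e$ lies in $a$ repeats, there are $u\le a$ invitations containing $e$ and $a$ other invitations each equal to one of them. This has probability at most $\sum_{u\le a}(\Lambda k)^u(akm^{-\eps})^a=o(m^{-9})$. Sum over $e$. \hfill$\square$

\begin{lemma}\label{lem:level}
Let $X$ be symmetric with $\sum_f|X_{ef}|\le\rho_e$. Suppose that $|X(x,y)|\le\gamma|S|$ whenever $x,y\in\{0,\pm1\}^E$ are supported in $S$. Then for all $z$ and all $\xi\in(0,1)$,
\[
|X(z)|\le\frac\gamma\xi\|z\|^2+\xi\sum_e\rho_ez_e^2 .
\]
\end{lemma}

\noindent\emph{Proof.} Let $S_s=\{e:|z_e|>s\}$, and let $x_s$ be the sign of $z$ on $S_s$ and zero elsewhere. Then $z=\int_0^\infty x_s\,ds$ and $X(z)=2\iint_{0<s<t}X(x_s,x_t)\,ds\,dt$. The region $t\le s/\xi$ contributes at most $2\int(s/\xi)\gamma|S_s|\,ds=\gamma\|z\|^2/\xi$ in absolute value. The region $s<\xi t$ contributes at most $2\int\xi t\sum_{e\in S_t}\rho_e\,dt=\xi\sum_e\rho_ez_e^2$. \hfill$\square$

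\medskip
Let $P$ be the orthogonal projection of $\R^E$ onto the span of the eigenvectors of $\bar Q$ with eigenvalues at most $1/2$, and let $1_e$ be the unit vector of link $e$. From $\bar d_eP1_e=\bar QP1_e-P\bar A1_e$ and $\bar d_e\ge1$ we get $\|P1_e\|\le2\|\bar A1_e\|$. The entries of $\bar A1_e$ are at most $m^{-\eps}$ in absolute value, and their absolute values sum to at most $2\Lambda$. Hence
\begin{equation}\label{eq:spread}
\|P1_e\|^2\le8\Lambda m^{-\eps}\qquad\text{for every link }e.
\end{equation}
Define also
\[
U_e=\sum_{j:\,e\in\tau_j}b_jb_j^\top+k\sum_{\tau\ni e}w_\tau b_\tau b_\tau^\top .
\]

\begin{lemma}\label{lem:weak}
For each link $e$, let $f_e$ be a symmetric matrix determined by the invitations of the first sample that contain $e$, with $0\preceq f_e\preceq(N_e+\Lambda k)U_e$. Then $f=\sum_ef_e$ satisfies $\|P(f-\E f)P\|\le m^{-\eps/3}$ with high probability.
\end{lemma}

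\noindent\emph{Proof.} We use the matrix Efron--Stein inequality \citep[Theorem~4.2]{pmt}. Let $X$ be a bounded, centered, symmetric matrix function of independent variables. Let $X^{(j)}$ be obtained by resampling the $j$th variable, and let $V=\frac12\sum_j\E_j(X-X^{(j)})^2$, where $\E_j$ averages over the new value. The inequality states that $\E\tr X^{2p}\le(4p-2)^p\,\E\tr V^p$ for every integer $p\ge1$.

Take $X=P(f-\E f)P$ and $\Delta=\max_eN_e+\Lambda k+1$. Replacing $\tau_j$ by $\tau'$, with boundary $b'$, changes $f_e$ only for the at most five links of $\tau_j\cup\tau'$. Both the old and the new $Pf_eP$ lie between $0$ and $\Delta P(U_e+b'b'^\top)P$, which has norm $O(\Delta^2m^{-\eps})$ by \eqref{eq:spread}. The square of a sum of ten symmetric matrices is at most ten times the sum of their squares, and $Y^2\preceq\|Y\|Y$ for $Y\succeq0$. Therefore
\[
(X-X^{(j)})^2\preceq O(\Delta^3m^{-\eps})\sum_{e\in\tau_j\cup\tau'}P(U_e+b'b'^\top)P .
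\]
Average over $\tau'$ and sum over $j$. Each $U_e$ receives weight at most $N_e+k\bar d_e\le\Delta$, and the terms $b'b'^\top$ add up to at most $5k\bar Q$. Since $\sum_eU_e=3(M+k\bar Q)\preceq9\Delta I$, we obtain $\|V\|=O(\Delta^5m^{-\eps})$.

Each $N_e$ is a sum of independent indicators with mean at most $\Lambda k$, so every fixed moment of $\Delta$ is $m^{o(1)}$. With $p=\lceil6/\eps\rceil$, Markov's inequality gives
\[
\Pr\big(\|X\|>m^{-\eps/3}\big)\le m^{2p\eps/3}\,m^{1-p\eps+o(1)}\le m^{-1+o(1)} .\tag*{$\square$}
\]

\subsection*{Proofs}

\noindent\emph{Proof of Proposition~\ref{prop:local}.} Let $z_e=(b_\tau)_e/(d_e(T)+\rho)$ and $\sigma=\sum_{e\in\tau}1/(d_e(T)+\rho)$. Each check in $T$ shares at most one link with $\tau$, so $b_\tau^\top z=(Q_T+\rho I)(z)=\sigma$. By the Cauchy--Schwarz inequality, $b_\tau^\top(Q_T+\rho I)^{-1}b_\tau\ge\sigma$. Let $\rho\downarrow0$. The right side of \eqref{eq:gain} increases in $q$ and equals $c$ at $q=3/K$. \hfill$\square$

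\medskip
\noindent\emph{Proof of Theorem~\ref{thm:sample}.} Let $\mathcal E$ be the event of Lemma~\ref{lem:conn} with $\alpha=\xi^5$. By Markov's inequality, with high probability the first sample is such that $\mathcal E$ fails with conditional probability at most $m^{-4}$. In Steps 1 to 3 we fix such a first sample. Call one of its invitations \emph{doubtful} if it is a repeat or has an atypical link. Let $B$ be the set of links that lie in more than $\xi k$ doubtful invitations. Since $N_e\ge k$, every atypical link is in $B$. For admissible $F$, the matrix $M-Q_F$ is a sum of $b_jb_j^\top$ over some of the doubtful invitations.

\smallskip
\emph{Step 1: doubtful invitations are sparse.} Suppose that $\mathcal E$ holds, and let $S$ be connected with $|S|\ge\log m$. Add to $S$ all adjacent atypical links, obtaining a connected set $S^+$. By (ii), at most $\xi^4|S^+|$ of its links are atypical. Hence $|S^+|\le2|S|$, and the sum of $N_e$ over these atypical links is at most $(\Lambda\xi^4+\xi^5)k|S^+|$. Counting repeats as well,
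\begin{equation}\label{eq:doubt}
\text{at most }O(\xi^4)k|S|\text{ doubtful invitations meet }S.
\end{equation}
By the definition of $B$ and by (ii) for the second sample,
\begin{equation}\label{eq:B}
|S\cap B|=O(\xi^3)|S|,\qquad \sum_{e\in S\cap B}N'_e=O(\xi^3)k|S| .
\end{equation}
A connected component $S$ of $E$ contains all $2k|S|$ invitations that its links issue, so $|S|\ge\log m$ by (i). Summing \eqref{eq:B} over components gives $|B|\le\xi m$.

\smallskip
\emph{Step 2: an additive bound, and part (b).} Fix an admissible $F$. Let $A'_0$ be $A'$ with the rows and columns in $B$ set to zero. Let $X$ be either $A'-A'_0$ or
\[
A_F-A'_0=(A_F-A)+(A-A')+(A'-A'_0).
\]
On $\mathcal E$, we claim that $|X(x,y)|\le\xi^2k|S|$ for all $x,y\in\{0,\pm1\}^E$ supported in $S$. For connected $S$ with $|S|\ge\log m$, the three brackets are bounded by \eqref{eq:doubt}, (ii) and \eqref{eq:B}, respectively. For smaller connected $S$, (i) gives the bound $6\xi^5k|S|$. For general $S$, sum over its components, between which $X$ has no entries.

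The absolute row sums of $A'-A'_0$ are at most $2N'_e$, and those of $A_F-A'_0$ are at most $2d_e(F)+2N'_e$. Apply Lemma~\ref{lem:level} and average over the second sample, keeping $F$, $B$ and $z$ fixed. The complement of $\mathcal E$ contributes $o(1)\|z\|^2$, since $\|X\|\le4km$ always. Write $z=z^\circ+z^B$, with $z^B$ supported in $B$ and $z^\circ$ outside it. We obtain
\begin{align}
A_F(z)&\ge k\bar A(z^\circ)-2\xi\sum_ed_e(F)z_e^2-O(\xi)k\|z\|^2,\label{eq:off1}\\
|\bar A(z)-\bar A(z^\circ)|&\le O(\xi)\|z\|^2.\label{eq:off2}
\end{align}
For $e\notin B$ we have $d_e(F)\ge N_e-\xi k\ge k\bar d_e-2\xi k$, and for $e\in B$ we have $d_e(F)\ge(1-2\xi)k$. Adding the diagonal to \eqref{eq:off1} therefore gives
\[
Q_F(z)\ge k\bar Q(z^\circ)+k\|z^B\|^2-O(\xi)k\|z\|^2 ,
\]
which proves (b). By \eqref{eq:off2}, $\bar Q(z)\le\bar Q(z^\circ)+\Lambda\|z^B\|^2+O(\xi)\|z\|^2$. Hence
\begin{equation}\label{eq:add}
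Q_F\succeq\frac k\Lambda\bar Q-O(\xi)kI\qquad\text{for every admissible }F.
\end{equation}

\smallskip
\emph{Step 3: part (c).} The first assertion follows from the bound on repeats. For the second, apply (i) and \eqref{eq:doubt} to the components of any nonempty $S$. At most $\xi k|S|/3$ doubtful invitations have two or more links in $S$, so some link of $S$ lies in at most $\xi k$ of them. Removing such links one at a time orders $E$ so that each link lies in at most $\xi k$ doubtful invitations containing a later link.

Assign each triple of $F$ that has an atypical link to the last of its three links. Form $F'$ by keeping all triples of $F$ with no atypical link and, for each link, $k$ of the triples assigned to it, or all of them if there are fewer. Then
\[
\min\{k,\ d_e(F)-\xi k\}\le d_e(F')\le(\Lambda+\xi)k+k+\xi k ,
\]
so $F'$ is admissible and has the required degrees.

\smallskip
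\emph{Step 4: the weak directions.} Let $E_1$ be the set of links that are atypical or lie in a repeat. Whether $e\in E_1$ is determined by the invitations containing $e$. By Chebyshev's inequality and a union bound over repeats,
\[
\Pr(e\in E_1)\le\frac{\Lambda k}{(\xi k-1)^2}+(\Lambda k^2+k)m^{-\eps}\le\xi^2,
\]
and the same bound holds conditionally on the value of any one invitation. Thus $U=\sum_{e\in E_1}U_e$ has $\E U\preceq6\xi^2k\bar Q$. By independence,
\[
\E(M-k\bar Q)^2\preceq\sum_j\E(b_jb_j^\top)^2=3k\bar Q .
\]
Lemma~\ref{lem:weak} applies to $U$, and to $M=\frac13\sum_e\sum_{j:\,e\in\tau_j}b_jb_j^\top$. It also applies to $(M-k\bar Q)^2=\sum_eh_eh_e^\top$, where $h_e$ is column $e$ of $M-k\bar Q$, because $h_eh_e^\top\preceq(N_e+k\bar d_e)U_e$ by the Cauchy--Schwarz inequality.

Put $\zeta=\frac12m^{-\eps/4}$, so that $m^{-\eps/3}\le\xi^2\zeta$ for large $m$. With high probability, every $y$ in the range of $P$ then satisfies
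\begin{equation}\label{eq:three}
M(y)\ge Y^2-2\zeta\|y\|^2,\qquad U(y)\le6\xi^2Y^2,\qquad \|(M-k\bar Q)y\|^2\le3Y^2,
\end{equation}
where $Y=(k\bar Q(y)+\zeta\|y\|^2)^{1/2}$.

\smallskip
\emph{Step 5: part (a).} Assume \eqref{eq:add} and \eqref{eq:three}, and let $F$ be admissible. Write $z=y+v$ with $y=Pz$, and put $Z=Q_F(v)^{1/2}$. Since $\bar Q(v)\ge\frac12\|v\|^2$, \eqref{eq:add} gives
\begin{equation}\label{eq:strong}
Z^2\ge(1-O(\xi))\frac k\Lambda\bar Q(v)\ge\frac{k}{4\Lambda}\|v\|^2 .
\end{equation}
Split $v=v_0+v_1$, with $v_1$ supported in $E_1$ and $v_0$ outside it. Links outside $E_1$ have $N_e\le2\Lambda k$. So $M(v_0)$ and $k\bar Q(v_1)$ are $O(Z^2)$, and so is $Q_F(v_1)\le2Z^2+2M(v_0)$. Because $\bar Q(y,v)=0$,
\[
Q_F(y,v)=Q_F(y,v_1)-(M-Q_F)(y,v_0)-k\bar Q(y,v_1)+(M-k\bar Q)(y,v_0).
\]
The first three terms involve only triples that meet $E_1$. By the Cauchy--Schwarz inequality, each is at most $U(y)^{1/2}\,O(Z)=O(\xi)YZ$ in absolute value. The last is at most $\sqrt3\,Y\|v\|=O(k^{-1/2})YZ$. Hence $|Q_F(y,v)|=O(\xi)YZ$ for $k\ge\xi^{-2}$. Finally $M-Q_F\preceq U$, so $Q_F(y)\ge M(y)-U(y)$. Using \eqref{eq:three} and \eqref{eq:strong},
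\begin{align*}
Q_F(z)&\ge(1-O(\xi))(Y^2+Z^2)-2\zeta\|y\|^2\\
&\ge(1-O(\xi))\frac k\Lambda\bar Q(z)-m^{-\eps/4}\|z\|^2 .\tag*{$\square$}
\end{align*}

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}.} (a) Apply Theorem~\ref{thm:sample} with $\xi=\eta/\beta$. Its conclusions concern only the draws, so we may fix any order. Let $F_1$ be the set of triples invited in the first $k$ rounds that belong to $T_k$.

If an invited triple has no atypical link, each of its links carries at most $d_0+(\Lambda+\xi)k\le K$ checks throughout these rounds. By Proposition~\ref{prop:local}, the triple is in $F_1$. Now consider a link $e$. If all its own invitations are in $F_1$, then $d_e(F_1)\ge(1-\xi)k$ by Theorem~\ref{thm:sample}(c). Otherwise one was refused, so $e$ carried more than $K/3$ checks at that moment, and $d_e(F_1)\ge K/3-d_0\ge k$. Thus $F_1$ is admissible and $\min_ed_e(F_1)\ge(1-\xi)k$. Parts (c) and (a) of Theorem~\ref{thm:sample} supply $F\subseteq F_1$.

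(b) Let $\bar H=\bar Q|_C$. By \eqref{eq:spread}, $\bar H$ has at most $\tr P\le8\Lambda m^{1-\eps}$ eigenvalues in $[0,\frac12]$. Hence $\tr\bar H^{-1}\le2m+8\Lambda m^{1-\eps}/\bar\Gamma\le3m$. Since $m^{-\eps/4}=o(\bar\Gamma)$, part (a) gives $H_{T_k}\succeq\frac k{3\Lambda}\bar H$. For large $k_0$ we have $k\ge K/(2\Lambda)$, and $|T_k|\le(k+d_0)m\le Km/3$. Each later check lowers total exposure by at least $c$, so
\[
W(T_\infty)\le W(T_k)\le\frac{18\Lambda m}{k}+\frac{2m}{K}\le\frac{37\Lambda^2m}{K}.
\]
Every link lies in at least $m^\eps$ triples, so $n\le2m^{1-\eps}$ and $r=(1-o(1))m$. For large $K$, \eqref{eq:best} gives $W^*\ge3m/K$, and $|T_\infty|\le W(T_\infty)/c\le7\Lambda^2Km$. Both claims follow.

For the converse, let $\varphi\in C$ be a unit vector with $\bar Q(\varphi)=\bar\Gamma$. Then $\Gamma(T_t)$ is at most the sum of $(b_\tau^\top\varphi)^2$ over all invitations of the first $t$ rounds, whose mean is $t\bar\Gamma$. \hfill$\square$

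\medskip
\noindent\emph{Proof of Corollary~\ref{cor:symm}.} Follow the previous proof with $\Lambda=3$, $\eps=1/3$ and a small $\eta$. For large $K$ we have $k=(1-O(\eta))K/3$, and part (a) gives $\Gamma(T_k)\ge(1-O(\eta))K/3$. By Theorem~\ref{thm:sample}(b) and the min--max principle, all but at most $\eta m$ eigenvalues of $H_{T_k}$ are at least $(3-\eta)k$. Hence $\tr H_{T_k}^{-1}\le(1+O(\eta))r/K$. Since $c|T_k|\le2m/K$,
\[
W(T_\infty)\le W(T_k)\le(1+O(\eta))\frac{4r}K .
\]
By \eqref{eq:best}, $W^*\ge4r/\sqrt{K(K+3)}$, which gives the bound on welfare. With $x=3|T_\infty|/(Kr)$, \eqref{eq:best} also gives $W(T_\infty)\ge\frac{2r}K\big(\frac1x+\frac{K}{K+3}x\big)$, so $x\le1+O(\sqrt\eta)$. Take $\eta$ small given $\delta$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:poa}.} Let weights $v_\tau\ge0$ satisfy $\sum_\tau v_\tau b_\tau b_\tau^\top\succeq I$ on $C$. The boundaries then span $C$. If $\Gamma(T)=0$, some candidate would have $q=\infty$, so stability gives $\Gamma(T)>0$. Put $q_\tau=b_\tau^\top\Sigma b_\tau$ for every triple. Candidates have $q_\tau<3/K$ by Proposition~\ref{prop:local}, and $\sum_{\tau\in T}q_\tau=r$. Hence
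\[
\tr\Sigma\le\sum_\tau v_\tau q_\tau\le\frac3K\sum_\tau v_\tau+r\max_\tau v_\tau .
\]
If $\tau\in T\setminus T_0$ has $q_\tau<1$, dropping it raises total exposure by $2\|\Sigma b_\tau\|^2/(1-q_\tau)$, which is at least $c$ by stability. So $c(1-q_\tau)\le2\|\Sigma b_\tau\|^2$, and this is trivial if $q_\tau\ge1$. Since $\sum_{\tau\in T}\|\Sigma b_\tau\|^2=\tr\Sigma$, summing gives $c|T\setminus T_0|\le cr+2\tr\Sigma$. Therefore
\begin{equation}\label{eq:poa}
W(T)\le c|T_0|+cr+\frac{12}K\sum_\tau v_\tau+4r\max_\tau v_\tau .
\end{equation}

(a) Take $v_\tau=1/\gamma$ on the given architecture and zero elsewhere, and use $W^*\ge c\max\{|T_0|,r\}$.

(b) Take $v_\tau=1/n$ on all triples, so that $\sum_\tau v_\tau=r/3$. Since $4/K=c+\sqrt{c^2+8c/3}$, \eqref{eq:poa} gives
\[
\frac{W(T)}r\le3c+\min\Big\{\sqrt{8c/3},\ \frac43\Big\}+\frac4n .
\]
Dividing by $W^*/r\ge\sqrt{8c/3}$ bounds the ratio by $1+2\sqrt c+3/(n\sqrt c)$. This suffices for $c\le1$. For $c>1$, finite social cost requires at least $r$ checks, so \eqref{eq:best} gives $W^*/r\ge c+2/3$. The ratio is then at most $3$ when $n\ge6$. \hfill$\square$

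\medskip
\noindent\emph{Proof of Theorem~\ref{thm:lock}.} Divide the countries into equal blocs indexed by $\mathbb Z_3$, and call a triple \emph{spanning} if it meets all three. Let $\varphi\in C$ be the unit vector with value $\sqrt3/n$ on every link directed from one bloc to the next, and zero inside blocs. Then $(b_\tau^\top\varphi)^2=27/n^2$ for spanning triples, and $b_\tau^\top\varphi=0$ for all others.

The Gram matrix of the cyclically oriented spanning triples is $J\otimes I\otimes I+I\otimes J\otimes I+I\otimes I\otimes J$, where $J$ is the all-ones matrix of order $n/3$. Its largest eigenvalue is $n$, which is simple, and the others are at most $2n/3$. All triples together give $nI$ on $C$. So the non-spanning triples annihilate $\varphi$ and give at least $\frac n3I$ on $C\cap\varphi^\perp$.

Let each link invite uniformly among its non-spanning triples. For large $n$ this pattern is $(\frac13,5)$-dispersed and has $w_\tau\ge3/n$ on those triples, so $\bar Q\succeq I$ on $C\cap\varphi^\perp$. Apply Theorem~\ref{thm:sample} with $\xi=1/(10\beta)$ and $k=\max\{k_0,\lceil17(K+3)\rceil\}$ to the set of all invited triples. We obtain a set $F$ of non-spanning triples with at most $7k$ per link and $Q_F\succeq\frac k6I$ on $C\cap\varphi^\perp$.

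Let $T_0$ consist of $F$ and $n$ link-disjoint spanning triples, taken from a Latin square of order $n/3$. It has at most $7k+1\le120K+a_0$ checks per link. Write $z\in C$ as $a\varphi+v$ with $v\perp\varphi$. Using $(x+y)^2\ge\frac12x^2-y^2$ on the $n$ spanning triples,
\[
Q_{T_0}(z)\ge\Big(\frac k6-3\Big)\|v\|^2+\frac{27}{2n}a^2\ge\frac k{12}\|v\|^2+\frac{27}{2n}a^2 .
\]
Thus $\Gamma(T_0)\ge27/(2n)$, and $G=H_{T_0}+k\varphi\varphi^\top\succeq\frac k{12}I$ on $C$. The matrix $H_{T_0}^{-1}-G^{-1}$ has rank one and lies between $0$ and $H_{T_0}^{-1}$, so its trace is at most $2n/27$.

Let $T\supseteq T_0$ add $\ell$ checks. The trace of the inverse is decreasing and convex, so
\[
\tr H_T^{-1}\ge\tr G^{-1}-\sum_{\tau\in T\setminus T_0}\|G^{-1}b_\tau\|^2\ge\tr H_{T_0}^{-1}-\frac{2n}{27}-\frac{432\,\ell}{k^2}.
\]
Our choice of $k$ gives $864/k^2\le c/2$, so $W(T)-W(T_0)\ge c\ell/2-4n/27$. If $W(T)\le W(T_0)$, then $\ell\le8n/(27c)$ and
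\[
\Gamma(T)\le Q_T(\varphi)\le\frac{27(n+\ell)}{n^2}\le\frac{27+8/c}{n}.\tag*{$\square$}
\]

\end{document}
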